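\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\tr}{tr}

\title{Homological mirror symmetry for the quintic 3-fold\\
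from relations among vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of homological mirror symmetry for the quintic
Calabi--Yau 3-fold. Starting from mirror symmetry for $\bP^4$, we encode
the Fukaya category in one polynomial, and control its coefficients by a
Lagrangian torus and a relation in the braid group. No further holomorphic
disks are counted, and neither monodromy estimates nor open-closed maps
are needed.
\end{abstract}

\section{Introduction}

Kontsevich's homological mirror symmetry conjecture \cite{Ko} was
established for the quartic surface by Seidel \cite{Se15}, and for the
quintic 3-fold by Nohara and Ueda \cite{NU} and by Sheridan \cite{Sh15}.
It is now known for a large class of Batyrev mirror pairs \cite{GHHPS}.

These proofs remove a divisor, compute the Fukaya category of what is left,
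and put the divisor back as a deformation. For the quintic, the work is
concentrated in three places:
\begin{itemize}
\item The higher products on the affine part come from Sheridan's
Morse--Bott computation on the pair of pants \cite{Sh11}, or in
\cite{GHHPS} from microlocal sheaf theory.
\item The deformation is shown to be non-trivial at first order, by a
specially designed family of Lagrangian tori in \cite{NU}, and by disk
counts and a branched covering formula in \cite{Sh15}.
\item Split-generation comes from estimates on the large complex structure
limit monodromy in \cite{NU}, and from the closed-open map in \cite{Sh15}.
\end{itemize}
We replace each of these by a short argument in Picard--Lefschetz theory.
This gives a new proof of the main theorem of \cite{NU}:

\begin{theorem}\label{th:main}
For a smooth quintic 3-fold $X\subset\bP^4_\bC$, there are a continuous
automorphism $\psi\in\End(\Lambda_\bN)^\times$ and an equivalence
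\[
 D^\pi\cF(X)\cong\hat\psi^*D^b\coh Z_q^*
\]
of triangulated categories over $\Lambda_\bQ$.
\end{theorem}

The notation is that of \cite{NU}. The field $\Lambda_\bQ$ is the algebraic
closure of the fraction field of $\Lambda_\bN=\bC[\![q]\!]$, and $\hat\psi$
is any extension of $\psi$ to it. The symplectic form on $X$ is five times
the Fubini--Study form, and $D^\pi\cF(X)$ is the split-closed derived Fukaya
category of rational Lagrangian branes. The mirror is the stack
$Z_q^*=[Y_q^*/\Gamma]$, where
\begin{gather*}
 Y_q^*=\{y_1\cdots y_5+q(y_1^5+\dots+y_5^5)=0\}\subset\bP^4_{\Lambda_\bQ},\\
 \Gamma=\{[\operatorname{diag}(a_1,\dots,a_5)]\in PSL_5(\bC)\mid
 a_1^5=\dots=a_5^5=a_1\cdots a_5=1\}.
\end{gather*}
The proof has four steps:
\begin{enumerate}
\item The Dwork pencil has $625$ vanishing cycles, whose Floer cohomology
algebra is read off from mirror symmetry for $\bP^4$. An
$A_\infty$-structure on this algebra is determined by a polynomial
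$W=a\,y_1\cdots y_5+\sum c_jy_j^5$, and is realized by sheaves on
$\{W=0\}$. The task is to show that $a$ and $c_j/q$ are units in
$\Lambda_\bN$.
\item The affine total space of the pencil contains an exact Lagrangian
torus. It gives a non-zero complex of thimbles which becomes zero in the
fiber. This forces $a$ to be a unit.
\item In the complement of one coordinate hyperplane, five of the vanishing
cycles are the sides of a pentagon in an $A_4$ Milnor fiber, so that each
is generated by the other four. This forces $c_j/q$ to be a unit.
\item The vanishing cycles split-generate an orthogonal summand of
$D^\pi\cF(X)$. By irreducibility of monodromy, this summand contains all
vanishing cycles of a generic pencil, and hence everything.
\end{enumerate}

The only Floer-theoretic computation that we quote is that of Futaki and
Ueda \cite{FU} for the mirror of $\bP^4$. It concerns the directed
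subcategory, which sees neither $W$ nor $q$. No result of \cite{NU},
\cite{Sh11} or \cite{Sh15} is used.

Several ideas are borrowed. The choice of Lagrangians and the
classification of $A_\infty$-structures by a polynomial come from
\cite{Se15,Se11}, as in \cite{NU,Sh15}. The use of symmetry to exclude
non-commutative deformations is in \cite{Se15,Sh20}. Step 2 is an
elementary instance of Seidel's principle that the directed subcategory,
together with its inclusion into the category of the fiber, remembers the
total space \cite{Se09}. Step 3 uses the braid group action of \cite{KS}.
Step 4 combines Seidel's observation that a product of Dehn twists is a
shift \cite{Se02} with the idea of automatic split-generation
\cite{PS15,Ga,Sa}, where open-closed maps are used instead. Seidel
\cite{Se21} has also announced a route that starts from the mirror of
projective space; it aims at the mirror map, and assumes two further facts
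about the pencil. As far as we know, the use of Steps 2--4 to remove the
three computations above is new.

Here is the plan of the paper. Section \ref{sc:coh} contains the algebra,
most of which adapts \cite{Se15}. Section \ref{sc:fuk} reduces Theorem
\ref{th:main} to three propositions, which are proved in Sections
\ref{sc:torus}, \ref{sc:pentagon} and \ref{sc:gen}. Like \cite{NU}, we take
the foundations of Lagrangian Floer theory as given; the properties that we
need are listed in Section \ref{sc:fuk}.

\section{Coherent sheaves on quintic hypersurfaces}\label{sc:coh}

Let $\Bbbk$ be $\bC$ or $\Lambda_\bQ$, and let $V$ be a $\Bbbk$-vector space
with basis $\theta_1,\dots,\theta_5$ and dual coordinates $y_1,\dots,y_5$.
Put
\[
 \one=(1,1,1,1,1),\qquad N=\bZ^5/\bZ\one,\qquad G=N/5N .
\]
For $I\subset\{1,\dots,5\}$, write $e_I=\sum_{j\in I}e_j$ for the sum of
standard basis vectors, and $\theta_I\in\Lambda V$ for the corresponding
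monomial. The {\em level} $\ell(g)\in\{0,\dots,4\}$ of $g\in G$ is the sum
of its coordinates modulo $5$. Let $\tilde\Gamma\subset SL(V)$ be the inverse
image of $\Gamma$. Its characters $\chi_g$ are indexed by $G$, with
$\chi_{e_j}$ the character of $\theta_j$.

Let $Q$ be the graded category with object set $G$, whose morphisms have the
basis $\theta_I\colon g\to g+e_I$ and are composed by the wedge product, with
\begin{equation}\label{eq:deg}
 \deg(\theta_I\colon g\to h)=\tfrac35|I|+\tfrac25(\ell(h)-\ell(g)).
\end{equation}
This degree is $|I|$ if $\ell(g)+|I|\le4$, and $|I|-2$ otherwise. Morphisms
of the first kind span the directed subcategory $Q^\to$. As an algebra, $Q$
is $\Lambda V\rtimes\tilde\Gamma$.

\begin{lemma}\label{lm:ext}
Let $H\supset Q^\to$ be a graded category with object set $G$. Assume that
\begin{itemize}
\item $H(g,g)\cong H^*(S^3)$, and $H(g,h)=Q^\to(g,h)$ whenever $g\ne h$ and
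$\ell(g)\le\ell(h)$;
\item there are traces $H^3(g,g)\to\Bbbk$ such that $\tr(xx')$ is a symmetric
perfect pairing.
\end{itemize}
Then the identity of $Q^\to$ extends to an isomorphism $H\cong Q$.
\end{lemma}

\begin{proof}
Define the {\em excess} of $x\colon g\to h$ as $\deg x-\ell(h)+\ell(g)$.
It is additive under composition and zero on $Q^\to$. By duality, $H$ is the
sum of $Q^\to$ and a subspace of excess $3$. This subspace is a square-zero
ideal, and the pairing identifies it with the bimodule $(Q^\to)^\vee[-3]$.
This determines $H$. The category $Q$ satisfies the assumptions, with $\tr$
the coefficient of $\theta_1\cdots\theta_5$.
\end{proof}

Consider an $A_\infty$-structure on the graded space underlying $Q$. If
$\theta_{I_0}$ occurs in $\mu^d(\theta_{I_d},\dots,\theta_{I_1})$, then
\eqref{eq:deg} gives
\begin{equation}\label{eq:count}
 |I_1|+\dots+|I_d|-|I_0|=\tfrac53(d-2),
\end{equation}
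so that only $\mu^2,\mu^5,\mu^8,\dots$ can be non-zero. We speak of an
$A_\infty$-structure {\em on $Q$} if $\mu^2$ induces the product of $Q$. In
that case put $v=\sum y_j\theta_j$, summed over all objects. By
\eqref{eq:count}, $\mu^5(v,\dots,v)=\sum_gW_g(y)\,\mathrm{id}_g$ for some
quintic forms $W_g$. Since $\mu^2(v,v)=0$, the $A_\infty$-relation with six
inputs $v$ says that this element commutes with $v$. Hence $W=W_g$ is
independent of $g$. We call it the {\em potential}. Its monomials correspond
to closed paths of length five in $G$, so that
\begin{equation}\label{eq:W}
 W=a\,y_1\cdots y_5+c_1y_1^5+\dots+c_5y_5^5 .
\end{equation}

\begin{lemma}\label{lm:unique}
Two $A_\infty$-structures on $Q$ with the same potential are related by a
quasi-isomorphism which is the identity on objects and on cohomology.
\end{lemma}

\begin{proof}
The Koszul resolution $\Lambda V\otimes\operatorname{Sym}^\bullet V\otimes
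\Lambda V$ of the diagonal bimodule is a subcomplex of the bar resolution.
Therefore restriction of Hochschild cochains of
$Q=\Lambda V\rtimes\tilde\Gamma$ to symmetric tensors in $V$ is a
quasi-isomorphism. In particular, a cocycle which vanishes on
$(v,\dots,v)$ for all $v$ is a coboundary.

Suppose that the two structures agree below order $d\ge5$. Their difference
at order $d$ is a cocycle. It vanishes on $(v,\dots,v)$, by assumption if
$d=5$, and by \eqref{eq:count} if $d>5$, since then $|I_0|$ would be
negative. So it can be removed by a formal change of coordinates of order
$d-1$, which leaves the lower orders unchanged. Now use induction on $d$.
\end{proof}

Let $W\ne0$ be a square-free form as in \eqref{eq:W}, and put
$Y=\{W=0\}\subset\bP(V)$ and $Z=[Y/\Gamma]$. Let
$\cT=(V\otimes\cO)/\cO(-1)$ be the tautological quotient bundle on $\bP(V)$,
and set
\[
 F_i=\Lambda^i\cT[-i]\quad(0\le i\le4),\qquad
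 E_g=F_{\ell(g)}|_Y\otimes\chi_g^{-1}\quad(g\in G).
\]
Scalar matrices act trivially on $E_g$, so it is a perfect complex on $Z$.
Let $\cS_W$ be the full dg subcategory with objects $E_g$.

\begin{lemma}\label{lm:B}
$\cS_W$ is quasi-isomorphic to an $A_\infty$-structure on $Q$ with
potential $W$.
\end{lemma}

\begin{proof}
The $F_i$ form Beilinson's exceptional collection \cite{Be}:
$\Hom^*(F_i,F_j)$ is $\Lambda^{j-i}V$ in degree $j-i$, acting by the wedge
product. The sequence $0\to\omega_{\bP(V)}\to\cO\to\cO_Y\to0$ and Serre
duality give
\[
 \Hom_Y^*(F_i,F_j)\cong\Hom^*(F_i,F_j)\oplus\Hom^{3-*}(F_j,F_i)^\vee ,
\]
the connecting maps being zero for degree reasons. The dualizing sheaf of $Y$
is equivariantly trivial, so Serre duality on $Y$ provides the traces in
Lemma \ref{lm:ext}. Hence $H^*(\cS_W)\cong Q$.

Choose a $\tilde\Gamma$-equivariant minimal model for the five objects
$F_i|_Y$. Its isotypic components form a minimal model of $\cS_W$; let $W'$
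be the potential. For $0\ne v\in V$, the twisted complex
$C_v=(\bigoplus F_i,\,v)$ is, up to shift, the Koszul resolution of the point
$[v]\in\bP(V)$. Since $F_4$ is a shifted line bundle,
$\Hom^*_Y(F_4,C_v)=0$ if and only if $W(v)\ne0$.

The restriction $C_v|_Y$ is given by the same formula in the minimal model,
because higher terms of the restriction functor would have negative excess.
There $\hom(F_4,C_v)$ is $\Lambda V$, and its differential consists of
\[
 \Lambda^1V\xrightarrow{\pm v}\Lambda^2V\xrightarrow{\pm v}\cdots
 \xrightarrow{\pm v}\Lambda^5V
 \qquad\text{and}\qquad
 \mu^5(v,v,v,v,\,\cdot\,)\colon\Lambda^1V\to\Lambda^0V .
\]
The first sequence is exact except for the kernel $\Bbbk v\subset\Lambda^1V$.
So the complex is acyclic if and only if $W'(v)\ne0$. Thus $W'$ and $W$ have
the same zeros. As $W$ is square-free, $W'$ is a non-zero multiple of $W$,
and rescaling $V$ makes them equal.
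\end{proof}

\begin{lemma}\label{lm:Bgen}
\begin{enumerate}
\item[(i)] If $Y$ is smooth, then the $E_g$ split-generate $D^b\coh Z$.
\item[(ii)] If $a\ne0$ and $c_j=0$, then $W$ is square-free, and for $k\ne j$
the object $E_{e_k}$ is not generated by the four objects $E_{e_k+me_j}$,
$1\le m\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Beilinson's theorem, the $E_g$ generate all line bundles on $Z$ of the
form $\cO(m)\otimes\chi$. Every coherent sheaf has a left resolution by sums
of these. Since $Z$ has homological dimension three, the sheaf is a direct
summand of a long enough truncation of the resolution.

(ii) The form $W$ has degree one in $y_j$, with a square-free coefficient, so
it is square-free. The fixed point $p=[\theta_j]$ lies on $Y$, and
$\Hom^*_Z(E_g,\cO_p)$ is the invariant part of
$\Lambda^{\ell(g)}(V/\Bbbk\theta_j)^\vee\otimes\chi_g$. This is non-zero
exactly when $g=e_I$ with $j\notin I$. If $e_I=e_k+me_j$ in $G$ and
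$j\notin I$, then the four coordinates other than the $j$-th show that
$I=\{k\}$, and so $m\equiv0$ modulo $5$. Hence $\cO_p$ is orthogonal to the
four objects but not to $E_{e_k}$.
\end{proof}

\section{Fukaya categories}\label{sc:fuk}

By Moser's theorem we may take $X=\{x_1^5+\dots+x_5^5=0\}$. Put
\[
 D_j=X\cap\{x_j=0\},\qquad M_j=X\setminus D_j,\qquad
 X^\circ=X\setminus(D_1\cup\dots\cup D_5).
\]
The manifolds $M_j$ and $X^\circ$ are exact, and have Fukaya categories over
$\bC$ in the sense of \cite{Se08}. All gradings refer to the holomorphic
volume form of $X$. Branes are connected and of rank one. Every Lagrangian
sphere is a rational brane once it is graded, since its $H^1$ and $H^2$
vanish. We use the following general properties.

\begin{enumerate}
\item[(F1)] Floer cohomology is finite-dimensional, its Euler characteristic
is the intersection number up to sign, and $HF^*(K,K)$ is a subquotient of
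$H^*(K)$. It is invariant under Hamiltonian isotopy, and graded
symplectomorphisms act on it preserving products. Poincar\'e duality gives a
symmetric perfect pairing $\tr(xx')$ of degree three
\cite{FOOO,AFOOO,Se08}.

\item[(F2)] For the graded Dehn twist $\tau_S$ along a Lagrangian sphere
$S\subset X$, there is a long exact sequence \cite{Oh}
\[
 \to HF^*(\tau_SK_0,K_1)\to HF^*(K_0,K_1)\to
 HF^*(S,K_1)\otimes HF^*(K_0,S)\to .
\]
In an exact Fukaya category, $\tau_S^{\pm1}K$ lies in the triangulated
subcategory generated by $S$ and $K$ \cite[Corollary 17.17]{Se08}.

\item[(F3)] Take finitely many graded Lagrangian spheres in $X^\circ$. A
stable holomorphic polygon in $X$ with boundary on them has intersection
numbers $\alpha_j\ge0$ with $D_j$, and $\alpha_j=0$ exactly when it misses
$D_j$. Its area is $\sum\alpha_j$ plus contributions from the corners, which
are absorbed by rescaling generators. Counting polygons with the weight
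$r^\alpha=r_1^{\alpha_1}\cdots r_5^{\alpha_5}$ gives an $A_\infty$-category
over $R=\bC[\![r_1,\dots,r_5]\!]$. It specializes to the full subcategory on
these spheres of
\[
 \begin{array}{ll}
 \cF(X)&\text{when all }r_j=q,\\
 \cF(X^\circ)&\text{when all }r_j=0,\\
 \cF(M_i)&\text{when }r_i=0\text{ and }r_j=1\text{ for }j\ne i .
 \end{array}
\]
\end{enumerate}
The category in (F3) is the relative Fukaya category \cite{Se02,PS23}. It
counts the same polygons as the one-variable version used in \cite{NU}, and
only records their intersection numbers separately.

Put $\zeta=\exp(2\pi\sqrt{-1}/5)$. The group $G$ acts on $\bP^4$ by
$x_j\mapsto\zeta^{g_j}x_j$, and the symmetric group $\mathfrak S_5$ permutes
the coordinates. The Dwork pencil defines a Lefschetz fibration
\[
 \pi=\frac{x_1^5+\dots+x_5^5}{x_1\cdots x_5}\colon(\bC^\times)^4\to\bC,
 \qquad \pi^{-1}(0)=X^\circ .
\]
Its critical points are $g\cdot[1:\dots:1]$ for $g\in G$, with critical values
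$5\zeta^{-\ell(g)}$. Symplectic parallel transport in the pencil fixes the base
locus pointwise, so vanishing cycles lie in $X^\circ$. Let $L$ be the
vanishing cycle of $[1:\dots:1]$ along the segment $[0,5]$, and put $L_g=gL$.
Ordered by level, the $L_g$ form a distinguished basis, and those of equal
level are disjoint. One has $\sigma L_g=L_{\sigma g}$ for
$\sigma\in\mathfrak S_5$.

The group $N$ acts on the universal cover of $(\bC^\times)^4$ by
$\log x_j\mapsto\log x_j+2\pi\sqrt{-1}\,\nu_j/5$, with deck group $5N$. Let
$\tilde L_\nu$ be the translates of a lift of $L$. A generator of
$CF^*(L_g,L_h)$ has {\em weight} $w\in N$ if it lifts to a generator of
$CF^*(\tilde L_\nu,\tilde L_{\nu+w})$.

The substitution $u_j=x_j^5/(x_1\cdots x_5)$ exhibits $\pi$ as a cover of the
mirror $u_1+\dots+u_5$ of $\bP^4$, defined on $\{u_1\cdots u_5=1\}$.
Torus-equivariant mirror symmetry for $\bP^4$ takes the following form:

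\begin{theorem}[{Futaki and Ueda \cite[Theorems 1.2 and 1.5, Sections 6 and
7]{FU}}]\label{th:FU}
For suitable gradings, the directed subcategory of $\cF(X^\circ)$ formed by
the $L_g$ has cohomology $Q^\to$, and $\theta_I$ has weight $e_I$.
\end{theorem}

The computation in \cite{FU} is made on the universal cover, where the
$\tilde L_\nu$ correspond to the cells of a tiling by permutohedra and the
$\theta_I$ to their facets. The statement above is its quotient by $5N$.
They use the cylindrical K\"ahler form; as usual, interpolating between the
two exact K\"ahler forms does not change the category.

By (F1) and Lemma \ref{lm:ext}, the Floer cohomology category of the $L_g$ in
$X^\circ$ is $Q$. Every $\theta_I$ has weight $e_I$, since dual generators
have opposite weights and $e_{I^c}=-e_I$ in $N$.

Apply (F3) to the $L_g$. Choose a weight-preserving contraction of the Floer
complexes in $X^\circ$ onto their cohomology. Homological perturbation gives
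a homotopy equivalent $A_\infty$-structure $\cB$ on the graded module
$Q\otimes R$. It is minimal by \eqref{eq:count}. Along the boundary of a
polygon, $x_j/x_k$ has winding number $\alpha_j-\alpha_k$. Hence, if
$r^\alpha\theta_{I_0}$ occurs in
$\mu^d(\theta_{I_d},\dots,\theta_{I_1})$, then
\begin{equation}\label{eq:weight}
 e_{I_1}+\dots+e_{I_d}-e_{I_0}=5\alpha\quad\text{in }N .
\end{equation}
This determines $\alpha$ up to multiples of $\one$. So every structure
constant is a monomial times a power series in $\rho=r_1\cdots r_5$. The same
holds for the homotopy equivalence. Modulo $r_i$ all these coefficients are
monomials, and therefore $\cB$ computes each of the three specializations in
(F3).

\begin{lemma}\label{lm:product}
After rescaling the basis by elements of $1+\rho\,\bC[\![\rho]\!]$, the
product of $\cB$ is that of $Q$.
\end{lemma}

\begin{proof}
For $d=2$, the vector $e_{I_1}+e_{I_2}-e_{I_0}\in\bZ^5$ has entries in
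$\{-1,0,1,2\}$. They are congruent modulo $5$ by \eqref{eq:weight}, and their
sum is zero by \eqref{eq:count}, so they all vanish. Hence
$\theta_{I_2}\theta_{I_1}$ is zero unless $I_1$ and $I_2$ are disjoint, in
which case it is a multiple of $\theta_{I_1\cup I_2}$ by a unit of
$\bC[\![\rho]\!]$. In particular, starting from the object $g$,
\[
 \theta_k\theta_j=-\lambda_{jk}(g)\,\theta_j\theta_k,\qquad
 \lambda_{jk}(g)\in1+\rho\,\bC[\![\rho]\!]\qquad(j\ne k).
\]
It suffices to make all $\lambda_{jk}(g)$ equal to $1$, since each $\theta_I$
can then be redefined as a product.

Regard the morphisms $\theta_j$ as the edges of the cubical decomposition of
the torus $\bR^5/(5\bZ^5+\bZ\one)$, whose vertex set is $G$. By associativity,
$\log\lambda$ is a $2$-cocycle with values in $\rho\,\bC[\![\rho]\!]$.
Rescaling the edges changes it by an arbitrary coboundary. The second rational
homology is spanned by the ten coordinate $2$-tori through the origin. So we
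must show that the product $\lambda_{jk}$ of the $25$ factors
$\lambda_{jk}(g)$ on the $(j,k)$-torus is $1$.

This product is independent of the basis. After the injective substitution
$\rho\mapsto q^5$, it is therefore an invariant of the Floer cohomology
category of $X$. The transposition $(j\,k)$ acts on that category, and it maps
the $(j,k)$-torus to itself reversing the orientation. Hence
$\lambda_{jk}=\pm\lambda_{jk}^{-1}$, where the sign allows for changes of brane
structure. Since $\lambda_{jk}\equiv1$ modulo $\rho$, we get $\lambda_{jk}=1$.
\end{proof}

Thus $\cB$ has a potential, and by \eqref{eq:weight} it is of the form
\begin{equation}\label{eq:WB}
 a(\rho)\,y_1\cdots y_5+\sum_{j=1}^5r_j\,b_j(\rho)\,y_j^5,
 \qquad a,b_j\in\bC[\![\rho]\!].
\end{equation}
The next three propositions are proved in Sections \ref{sc:torus},
\ref{sc:pentagon} and \ref{sc:gen} respectively.

\begin{proposition}\label{pr:torus}
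The full subcategory of $\cF(X^\circ)$ on the $L_g$ is not formal.
\end{proposition}

\begin{proposition}\label{pr:pentagon}
For $i\ne j$ and $g\in G$, the sphere $L_g$ lies in the triangulated
subcategory of $D^b\cF(M_i)$ generated by the four spheres $L_{g+me_j}$,
$1\le m\le4$.
\end{proposition}

\begin{proposition}\label{pr:gen}
Let $\cC\subset D^\pi\cF(X)$ be split-generated by the $L_g$. If
$\cC\cong D^b\coh[Y/\Gamma]$ for a smooth projective variety $Y$ over
$\Lambda_\bQ$, then $\cC=D^\pi\cF(X)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
The potential of the $L_g$ in $X^\circ$ is $a(0)\,y_1\cdots y_5$. If $a(0)$
were zero, Lemma \ref{lm:unique} would contradict Proposition \ref{pr:torus}.
So $a(0)\ne0$.

Suppose that $b_j(0)=0$, and choose $i\ne j$. The potential of the $L_g$ in
$M_i$ is
\[
 W=a(0)\,y_1\cdots y_5+\sum_{k\ne i}b_k(0)\,y_k^5 ,
\]
which satisfies the assumption of Lemma \ref{lm:Bgen}(ii). By Lemmas
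\ref{lm:unique} and \ref{lm:B}, the full subcategory of $\cF(M_i)$ on the
$L_g$ is quasi-isomorphic to $\cS_W$, with $L_g$ corresponding to $E_g$. Then
Lemma \ref{lm:Bgen}(ii) contradicts Proposition \ref{pr:pentagon}. So
$b_j(0)\ne0$ for every $j$.

Finally, set all $r_j=q$ in \eqref{eq:WB}, and call the result $W$. Choose
$s_j\in\Lambda_\bN^\times$ with $s_j^5=b_j(q^5)^{-1}$. The substitution
$y_j\mapsto s_jy_j$ commutes with $\Gamma$, and turns the equation $W=0$ into
\[
 y_1\cdots y_5+\psi(q)(y_1^5+\dots+y_5^5)=0,\qquad
 \psi(q)=\frac{q}{a(q^5)\,s_1\cdots s_5}\in q\,\Lambda_\bN^\times .
\]
Thus $q\mapsto\psi(q)$ is a continuous automorphism of $\Lambda_\bN$, and
$\{W=0\}$ is the base change of the smooth variety $Y_q^*$ along $\hat\psi$.
Lemmas \ref{lm:unique}, \ref{lm:B} and \ref{lm:Bgen}(i) give
$\cC\cong\hat\psi^*D^b\coh Z_q^*$, and Proposition \ref{pr:gen} completes the
proof.
\end{proof}

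\begin{remark}
The equivalence sends the vanishing cycles $L_g$ of $\pi$ to the restrictions
$E_g$ of the Beilinson collection on $[\bP^4/\Gamma]$. So it retains the
compatibility with mirror symmetry for the ambient space that is observed
in \cite{NU}.
\end{remark}

\section{Non-formality from a Lagrangian torus}\label{sc:torus}

We use the following part of symplectic Picard--Lefschetz theory.

\begin{theorem}[{Seidel \cite[Propositions 18.13, 18.14 and 18.17]{Se08}}]
\label{th:seidel}
Consider a graded exact Lefschetz fibration over a disk, with base point on
the boundary. Let $\cA$ be the directed subcategory of the Fukaya category of
the fiber on a distinguished basis $(V_1,\dots,V_m)$ of vanishing cycles.
Every closed exact Lagrangian brane $T$ in the total space defines an object
$C$ of $D^b\cA$ with $\Hom^*(C,C)\cong H^*(T)$. If $T$ is disjoint from the
thimble of $V_k$, then $\Hom^*(C,V_k)=\Hom^*(V_k,C)=0$.
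\end{theorem}

\begin{proof}[Proof of Proposition \ref{pr:torus}]
The Lagrangian torus $T=\{|x_1|=\dots=|x_5|\}\subset(\bC^\times)^4$ is exact,
because the K\"ahler potential
$\frac52\log\sum|x_j|^2-\sum\log|x_j|$ is critical along it. It is spin, and
its phase is constant for the invariant volume form, which induces our
grading on $X^\circ$. On $T$ one has $|\pi|\le5$.

Restrict $\pi$ to the disk of radius $6$. Move the base point from the origin
to the boundary, along a ray between the last and the first vanishing paths.
Truncate the fibers far from $T$, and separate the critical values by a small
perturbation. The result is a fibration as in Theorem \ref{th:seidel}, which
contains $T$ and has the distinguished basis $(L_g)$.

Now take the boundary connected sum of two copies of this fibration at their
base points. Its distinguished basis consists of the $L_g$, followed by second
copies $L_g'$ of the same spheres. Let $\cA'$ be its directed category, and
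$\cA\subset\cA'$ the part formed by the first copies. The torus $T$ in the
first half misses the thimbles of all the $L'_g$. It therefore defines
$C\ne0$ in $D^b\cA'$ with
\[
 \Hom^*(L_g',C)=0,\qquad\Hom^*(C,L_g')=0\qquad(g\in G).
\]
The first equation and the semiorthogonal decomposition into the two halves
show that $C\in D^b\cA$.

Suppose that the subcategory of $\cF(X^\circ)$ on the $L_g$ is formal. Then we
may take $\cA=Q^\to$, and the $\cA$-module $\hom_{\cA'}(-,L_g')$ is $Q(-,g)$.
The decomposition by excess in Lemma \ref{lm:ext} shows that
$Q^\to(-,g)=\hom_\cA(-,L_g)$ is a direct summand of this module. Hence
$\Hom^*(C,L_g)$ is a summand of $\Hom^*(C,L_g')=0$ for every $g$. This gives
$C=0$, a contradiction.
\end{proof}

\section{A pentagon of vanishing cycles}\label{sc:pentagon}

We prove Proposition \ref{pr:pentagon}. By the symmetry under $G$ and
$\mathfrak S_5$, it suffices to show that $L_{4e_1}$ is generated by
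$L_0,L_{e_1},L_{2e_1},L_{3e_1}$ in the Fukaya category of $M=M_5$.

All quintics in this section agree with the Fermat quintic modulo $x_5$.
Parallel transport therefore fixes $D_5$ pointwise. So vanishing cycles lie in
$M$, and a deformation of vanishing paths gives a Lagrangian isotopy in $M$.
Such an isotopy of $3$-spheres is Hamiltonian.

We first show that $L$ is the vanishing cycle of a whole convex family of
degenerations, by an argument of Perron--Frobenius type. For
$t=(t_0,\dots,t_4)\in\bR_{\ge0}^5$, put
\[
 P_t=5t_0\,x_1\cdots x_5+5x_5^4(t_1x_1+\dots+t_4x_4),\qquad
 X_t=\{x_1^5+\dots+x_5^5=P_t\}.
\]
Let $m(t)$ be the maximum of $P_t$ on
$\Sigma=\{x\in\bR_{\ge0}^5\mid\sum x_j^5=1\}$. The function $m$ is convex and
homogeneous of degree one.

\begin{lemma}\label{lm:PF}
If $m(t)<1$, then $X_t$ is smooth. If $m(t)=1$ and $t_1,\dots,t_4>0$, then
$X_t$ has a unique positive real point. It is a node, and its vanishing cycle
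along the segment from $0$ to $t$ is isotopic to $L$ in $M$.
\end{lemma}

\begin{proof}
At a singular point one has $5x_j^5=x_j\partial_jP_t(x)$ for all $j$. Taking
absolute values, summing, and using Euler's formula, we get
\[
 \sum|x_j|^5\le P_t(|x_1|,\dots,|x_5|)\le m(t)\sum|x_j|^5 .
\]
This proves the first claim.

For the second, join $(1,0,0,0,0)$ to $t$ by a segment, and rescale it to a
path $t(s)$ with $m(t(s))=1$. In the coordinates $w_j=x_j^5$, the set $\Sigma$
is a simplex, and $P_{t(s)}$ is a non-negative combination of
$(w_1\cdots w_5)^{1/5}$ and the four functions $w_5^{4/5}w_j^{1/5}$. These are
concave. In the interior of the simplex, the Hessian of the first is negative
definite, and so is that of any positive combination of the other four.

The maximum of $P_{t(s)}$ is attained in the interior. Indeed, $P_{t(0)}$
vanishes on the boundary; for $s>0$, the function $P_{t(s)}$ vanishes on
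$w_5=0$ and has infinite inward derivative at the other boundary points. So
there is a unique maximum point, which is non-degenerate and depends smoothly
on $s$. As $\sum x_j^5-P_{t(s)}$ is non-negative on $\Sigma$ and vanishes only
there, this point is a node of $X_{t(s)}$.

The segment from $0$ to $t(s)$ consists of smooth hypersurfaces except at its
end. It smooths the node to first order, since $P_{t(s)}\ne0$ there. The
corresponding vanishing cycles thus form a Lagrangian isotopy, and for $s=0$
we have $L$ by definition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:pentagon}]
Take a small $\epsilon>0$, and define $b>0$ by $12b^{5/4}=1-\epsilon$. In the
chart $x_5=1$, put
\[
 h(x_2,x_3,x_4)=\sum_{j=2}^4\bigl(x_j^5-5bx_j+4b^{5/4}\bigr).
\]
Its critical values are $4b^{5/4}(3-\xi_2-\xi_3-\xi_4)$ with $\xi_j^4=1$. One
non-degenerate critical point has the value $0$, and all other critical
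values have real part greater than $1/4$.

Let $p$ be a monic quintic polynomial with all roots in the disk
$U=\{|x|<1/3\}$. Its critical points lie in $U$, so its critical values have
absolute value at most $(2/3)^5<1/4$. Hence the quintic
\begin{equation}\label{eq:family}
 p(x_1)+h(x_2,x_3,x_4)=0
\end{equation}
is smooth if $p$ has distinct roots, and has a single node if exactly two
roots coincide. We obtain a family of smooth quintics over the configuration
space of five points in $U$, with base point $p_0=x^5+\epsilon$.

An embedded arc $c\subset U$ which joins two roots of $p_0$ and avoids the
others gives a vanishing cycle $S_c$, obtained by colliding these roots along
$c$. The monodromy of a braid $\beta$ takes $S_c$ to $S_{\beta(c)}$, and that
of the half twist along $c$ is the Dehn twist along $S_c$, up to isotopy. Let
$c_0,\dots,c_4$ be the sides of the pentagon spanned by the roots of $p_0$,
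where $c_0$ joins $\epsilon^{1/5}e^{\pm\pi\sqrt{-1}/5}$ and $c_k=\zeta^kc_0$.
The half twists along $c_0,\dots,c_3$ generate the braid group, which acts
transitively on isotopy classes of arcs. So $S_{c_4}$ is obtained from
$S_{c_0}$ by Dehn twists along $S_{c_0},\dots,S_{c_3}$ and their inverses. By
(F2), it is generated by these four spheres.

It remains to identify $S_{c_k}$ with $L_{ke_1}$. For $t=(0,s,b,b,b)$, the
quintic $X_t$ is \eqref{eq:family} with
\[
 p=p_s=x^5-5sx+\epsilon .
\]
Put $s_*=(\epsilon/4)^{4/5}$. On the non-negative reals, $h$ has minimum $0$
and $p_s$ has minimum $\epsilon-4s^{5/4}$. Hence $m(t)<1$ for $0\le s<s_*$,
and $m(t)=1$ for $s=s_*$. Identify $X$ with the fiber over $p_0$ by parallel
transport along the segment from $0$ to $(0,0,b,b,b)$. This identification
commutes with $x_1\mapsto\zeta x_1$.

By convexity of $m$, the broken path
$0\to(0,0,b,b,b)\to(0,s_*,b,b,b)$ can be straightened through vanishing paths.
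By Lemma \ref{lm:PF}, its vanishing cycle is $L$. On the other hand, for
$0\le s\le s_*$ the roots of $p_s$ stay in $U$ because $\epsilon$ is small.
They never meet the rays $\arg x=\pm2\pi/5$, on which $p_0$ is positive and
$-5sx$ is non-real for $s>0$. The convex sector between these rays contains
just the two ends of $c_0$ at $s=0$, and the double root $s_*^{1/4}$ at
$s=s_*$. So the collision takes place along $c_0$, and $S_{c_0}$ is isotopic
to $L$. Applying $x_1\mapsto\zeta^kx_1$ shows that $S_{c_k}$ is isotopic to
$L_{ke_1}$.
\end{proof}

\section{Split-generation}\label{sc:gen}

Throughout this section, $\cC$ satisfies the assumption of Proposition
\ref{pr:gen}.

\begin{lemma}\label{lm:dichotomy}
Every brane $K$ either lies in $\cC$ or is orthogonal to $\cC$ on both sides.
\end{lemma}

\begin{proof}
The category $D^b\coh Y$ has a strong generator \cite[Theorem 3.1.4]{BV}. So
does $\cC$, since every $\Gamma$-equivariant object is a summand of an induced
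one. In an Ext-finite, split-closed category with a strong generator, every
cohomological functor of finite type is representable
\cite[Theorem 1.3]{BV}. Applying this to $\Hom(-,K)|_\cC$, we get an exact
triangle
\[
 K'\to K\to K''\to K'[1],\qquad K'\in\cC,\quad\Hom^*(\cC,K'')=0 .
\]
The trace on $L_g$ defines a map $\Hom(E,L_g)\to\Hom(L_g,E[3])^\vee$ which is
natural in $E\in D^\pi\cF(X)$. It is an isomorphism for branes by (F1), and
hence for all $E$ by the five lemma. Therefore $\Hom^*(K'',\cC)=0$, and
$K\cong K'\oplus K''$. Since $\dim HF^0(K,K)\le1$, one of the summands is
zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:gen}]
Choose a Lefschetz pencil $\{f_0+zf_\infty=0\}$ of quintics with $X$ at $z=0$
and a smooth member at $z=\infty$. Let $S_1,\dots,S_n\subset X$ be a
distinguished basis of vanishing cycles. By classical Lefschetz theory
\cite[Section 3.2]{Vo}, their classes span $H_3(X;\bQ)$ and are conjugate up
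to sign under the monodromy group, which acts irreducibly on $H_3(X;\bQ)$.

Let $H'$ be the span of the classes of those $S_k$ which lie in $\cC$, and
$H''$ the span of the others. By Lemma \ref{lm:dichotomy} and (F1), these
subspaces are orthogonal for the intersection form. By the Picard--Lefschetz
formula, both are invariant under monodromy. Since $HF^*(L_0,L_{e_1})$ is
one-dimensional, $[L_0]\ne0$. So $L_0$ has non-zero intersection number with
some $S_k$, and this $S_k$ lies in $\cC$. Hence $H'\ne0$, and irreducibility
gives $H'=H_3(X;\bQ)$ and $H''=0$. The classes $[S_k]$ are all non-zero, being
conjugate up to sign. Thus every $S_k$ lies in $\cC$.

Next, $\tau_{S_1}\cdots\tau_{S_n}$ is isotopic to the shift by $\pm2$ as a
graded symplectomorphism \cite[Section 3]{Se02}. Indeed, the family over
$z\in\bC$ is graded by the residues of $\Omega/(f_0+zf_\infty)$, where
$\Omega$ is the standard section of $\omega_{\bP^4}(5)$, and the product of
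twists is its monodromy along a large circle. The family extends smoothly over
$z=\infty$, so this monodromy is isotopic to the identity. The residue has a
simple zero at $z=\infty$, so its square winds twice, which gives the shift.
The isotopy is Hamiltonian since $H^1(X)=0$.

Now let $K$ be a brane orthogonal to $\cC$. Then $HF^*(S_k,K)=0$ for all $k$,
and repeated use of (F2) gives
\[
 HF^*(K,K)\cong HF^*(\tau_{S_1}\cdots\tau_{S_n}K,K)\cong HF^{*\pm2}(K,K).
\]
This space is finite-dimensional, so it vanishes, and $K$ is the zero object.
By Lemma \ref{lm:dichotomy}, every brane lies in $\cC$.
\end{proof}

\begin{thebibliography}{GHHPS}

\bibitem[AFOOO]{AFOOO}
M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono,
{\em Quantum cohomology and split generation in Lagrangian Floer theory},
arXiv:2606.12257.

\bibitem[Be]{Be}
A.~Beilinson,
{\em Coherent sheaves on $\bP^n$ and problems of linear algebra},
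Funct. Anal. Appl. {\bf 12} (1978).

\bibitem[BV]{BV}
A.~Bondal and M.~Van den Bergh,
{\em Generators and representability of functors in commutative and
noncommutative geometry}, Mosc. Math. J. {\bf 3} (2003).

\bibitem[FOOO]{FOOO}
K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono,
{\em Lagrangian intersection Floer theory: anomaly and obstruction},
AMS/International Press, 2009.

\bibitem[FU]{FU}
M.~Futaki and K.~Ueda,
{\em Tropical coamoeba and torus-equivariant homological mirror symmetry for
the projective space}, Comm. Math. Phys. {\bf 332} (2014), arXiv:1001.4858.

\bibitem[Ga]{Ga}
S.~Ganatra,
{\em Automatically generating Fukaya categories and computing quantum
cohomology}, arXiv:1605.07702.

\bibitem[GHHPS]{GHHPS}
S.~Ganatra, A.~Hanlon, J.~Hicks, D.~Pomerleano and N.~Sheridan,
{\em Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.

\bibitem[KS]{KS}
M.~Khovanov and P.~Seidel,
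{\em Quivers, Floer cohomology, and braid group actions},
J. Amer. Math. Soc. {\bf 15} (2002).

\bibitem[Ko]{Ko}
M.~Kontsevich,
{\em Homological algebra of mirror symmetry},
Proceedings of the ICM (Z\"urich, 1994).

\bibitem[NU]{NU}
Y.~Nohara and K.~Ueda,
{\em Homological mirror symmetry for the quintic 3-fold},
Geom. Topol. {\bf 16} (2012), arXiv:1103.4956.

\bibitem[Oh]{Oh}
Y.-G.~Oh,
{\em Seidel's long exact sequence on Calabi--Yau manifolds},
Kyoto J. Math. {\bf 51} (2011), arXiv:1002.1648.

\bibitem[PS15]{PS15}
T.~Perutz and N.~Sheridan,
{\em Automatic split-generation for the Fukaya category}, arXiv:1510.03848.

\bibitem[PS23]{PS23}
T.~Perutz and N.~Sheridan,
{\em Constructing the relative Fukaya category},
J. Symplectic Geom. {\bf 21} (2023).

\bibitem[Sa]{Sa}
F.~Sanda,
{\em Computation of quantum cohomology from Fukaya categories},
Int. Math. Res. Not. (2021).

\bibitem[Se02]{Se02}
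P.~Seidel,
{\em Fukaya categories and deformations},
Proceedings of the ICM (Beijing, 2002), arXiv:math/0206155.

\bibitem[Se08]{Se08}
P.~Seidel,
{\em Fukaya categories and Picard--Lefschetz theory},
European Mathematical Society, 2008.

\bibitem[Se09]{Se09}
P.~Seidel,
{\em Symplectic homology as Hochschild homology},
Proc. Sympos. Pure Math. {\bf 80} (2009).

\bibitem[Se11]{Se11}
P.~Seidel,
{\em Homological mirror symmetry for the genus two curve},
J. Algebraic Geom. {\bf 20} (2011).

\bibitem[Se15]{Se15}
P.~Seidel,
{\em Homological mirror symmetry for the quartic surface},
Mem. Amer. Math. Soc. {\bf 236} (2015), arXiv:math/0310414.

\bibitem[Se21]{Se21}
P.~Seidel,
{\em Fukaya $A_\infty$-structures associated to Lefschetz fibrations. VIII},
arXiv:2106.00803.

\bibitem[Sh11]{Sh11}
N.~Sheridan,
{\em On the homological mirror symmetry conjecture for pairs of pants},
J. Differential Geom. {\bf 89} (2011), arXiv:1012.3238.

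\bibitem[Sh15]{Sh15}
N.~Sheridan,
{\em Homological mirror symmetry for Calabi--Yau hypersurfaces in projective
space}, Invent. Math. {\bf 199} (2015), arXiv:1111.0632.

\bibitem[Sh20]{Sh20}
N.~Sheridan,
{\em Versality of the relative Fukaya category},
Geom. Topol. {\bf 24} (2020), arXiv:1709.07874.

\bibitem[Vo]{Vo}
C.~Voisin,
{\em Hodge theory and complex algebraic geometry II},
Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
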